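\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=15.0cm,totalheight=21.0cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\sat}{{\rm sat}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\dep}{{\rm dp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{The Optimal Bound for $3$-Satisfiable MaxSat\\ and Linear Kernels for $t$-Satisfiable MaxSat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A CNF formula is $t$-satisfiable if every $t$ of its clauses have a common satisfying assignment. It is expanding if every set of variables meets at least as many clauses as it has elements. Gutin, Jones, Scheder and Yeo proved that in an expanding $3$-satisfiable formula with $n$ variables and $m$ clauses one can satisfy $\frac23m+\rho n$ clauses, where $\rho=\frac{2}{453}$. We determine the best constant: it is $\rho=\frac1{15}$, and a suitable assignment can be found in polynomial time.

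We also extend the bound to every $t\ge2$. If $r_t$ is the fraction of clauses that can always be satisfied in a $t$-satisfiable formula, then in an expanding one we can satisfy $r_tm+\rho_tn$ clauses, where $\rho_t>0$ depends only on $t$. Consequently, deciding whether $r_tm+k$ clauses can be satisfied is fixed-parameter tractable in $k$ and has a kernel with $O(k)$ variables. This answers two questions of the same authors.
\end{abstract}

\section{Introduction}

Throughout, a CNF formula $F$ is a set of nonempty clauses with positive integral weights, and no clause contains two complementary literals. We write $V(F)$ for its set of variables and $w(F)$ for its total weight. The weight satisfied by an assignment $\tau$ is $\sat_\tau(F)$, and $\sat(F)=\max_\tau\sat_\tau(F)$. For $U\subseteq V(F)$, the clauses with a variable in $U$ form the subformula $F_U$. We call $F$ \emph{expanding} if $w(F_U)\ge|U|$ for all $U\subseteq V(F)$, and \emph{$t$-satisfiable} if every set of at most $t$ of its clauses is satisfiable.

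Let $r_t$ be the largest number such that $\sat(F)\ge r_tw(F)$ for all $t$-satisfiable $F$. Then $r_1=\frac12$, $r_2=\frac{\sqrt5-1}{2}$ and $r_3=\frac23$ \cite{LS1,LS2,Yan,KS}. Kr\'al \cite{Kral} computed $r_4\approx0.6992$, and Trevisan \cite{Tre} proved that $r_t$ tends to $\frac34$.

For $t=2,3$, a term linear in $|V(F)|$ can be added when $F$ is expanding. Crowston et al.\ \cite{CGJY} showed that expanding $2$-satisfiable formulas have
\begin{equation}\label{eq:two}
\sat(F)\ge r_2w(F)+\tfrac{2-3r_2}{2}|V(F)|,
\end{equation}
and that this is tight. For expanding $3$-satisfiable formulas, Gutin, Jones, Scheder and Yeo \cite{GJSY} obtained $\sat(F)\ge\frac23w(F)+\frac2{453}|V(F)|$. We know of no later improvement, and of no such bound for any $t\ge4$.

We prove two results. First, every expanding $3$-satisfiable formula has
\begin{equation}\label{eq:three}
\sat(F)\ge\tfrac23w(F)+\tfrac1{15}|V(F)|,
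\end{equation}
and $\frac1{15}$ cannot be increased. Second, for every $t\ge2$ there is $\rho_t>0$ such that every expanding $t$-satisfiable formula has
\begin{equation}\label{eq:all}
\sat(F)\ge r_tw(F)+\rho_t|V(F)|.
\end{equation}
The range of $t$ is best possible: for $t=1$, disjoint pairs $\{x\},\{\bar x\}$ are counterexamples. To prove (\ref{eq:all}) without knowing the value of $r_t$, we express $r_t$ as the value of a finite-dimensional minimax problem.

Such bounds are used to study MaxSat parameterized above a guarantee, a subject begun by Mahajan and Raman \cite{MR}. In {\sc $t$-S-MaxSat-AE}, the input is a $t$-satisfiable formula $F$ and a parameter $k$, and the question is whether $\sat(F)\ge r_tw(F)+k$. Kernels with $O(k)$ variables were known for $t\le3$ \cite{MR,CGJY,GJSY}. The authors of \cite{GJSY} asked for an improvement of $\sat(F)\ge r_tw(F)$ for every $t$, and for such a kernel for every $t$. Bound (\ref{eq:all}) provides both in all the remaining cases. For $t=3$, bound (\ref{eq:three}) reduces the number of variables in the kernel from about $227k$ to fewer than $15k$.

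Section \ref{sec:pre} contains notation and standard facts. In Section \ref{sec:main} we state the main results and derive the kernels. Section \ref{sec:three} proves (\ref{eq:three}), Sections \ref{sec:minimax} and \ref{sec:all} prove (\ref{eq:all}), and Section \ref{sec:disc} lists what remains open.

\section{Preliminaries}\label{sec:pre}

We regard a clause $C$ as $w(C)$ \emph{copies} of weight one. If $F$ is expanding, then by Hall's theorem we can choose, in polynomial time, distinct copies $C_v$, $v\in V(F)$, such that $C_v$ contains $v$ or $\bar v$. To \emph{shrink} a copy is to replace it by a nonempty subset. This preserves $w(F)$ and does not increase $\sat_\tau(F)$ for any $\tau$. We shrink all copies of a clause in the same way, except possibly the copies $C_v$, so the formula keeps polynomial size. To \emph{switch} a variable is to exchange its two literals everywhere.

An \emph{autarky} is an assignment to a set $U\subseteq V(F)$ that satisfies all of $F_U$. It gives $\sat(F)=w(F_U)+\sat(F\setminus F_U)$. We use the following result of Fleischner, Kullmann and Szeider, in the form given in \cite{GJSY}.

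\begin{lemma}[\cite{FKS}]\label{lem:aut}
For any CNF formula $F$, one can find in polynomial time an autarky on a possibly empty set $U$ such that $F\setminus F_U$ is expanding.
\end{lemma}

A \emph{proper kernel} is an equivalent instance, computed in polynomial time, whose parameter is at most $k$ and whose size is bounded by a function of $k$. For a random variable $Z$ and an event $A$, we write $\E[Z;A]$ for $\E[Z\mathbf 1_A]$.

\begin{definition}\label{def:s}
Let $Q_t=\{q\in[0,1]^t: q_j+q_{t+1-j}=1\mbox{ for all }j\}$. A multiset $M$ of numbers from $\{1,\dots,t\}$ is \emph{valid} if its sum is at least $t$. Put $q^M=\prod_{j\in M}q_j$ and
\[
s_t=\min_\nu\ \max_{M\ {\rm valid}}\ \E_{q\sim\nu}\,q^M,
\]
where $\nu$ ranges over finitely supported probability distributions on $Q_t$.
\end{definition}

Any $t$ elements form a valid multiset, so only the finitely many $M$ with at most $t$ elements matter. The vectors $(\E\,q^M)_M$ form the convex hull of a compact set, so the minimum is attained. By Carath\'eodory's theorem the support of $\nu$ may be bounded in terms of $t$. Hence $s_t$ is first-order definable over the reals, and by Tarski's theorem it is an algebraic number computable from $t$.

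\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:three}
For every expanding $3$-satisfiable formula $F$, one can find in polynomial time an assignment $\tau$ with $\sat_\tau(F)\ge\frac23w(F)+\frac1{15}|V(F)|$. There are arbitrarily large such formulas with $\sat(F)=\frac23w(F)+\frac1{15}|V(F)|$.
\end{theorem}

The lower bound is proved in Section \ref{sec:three}. For tightness, take the following ten clauses of weight one:
\[
\begin{array}{lllll}
\{x_1\},&\{x_2\},&\{\bar x_1,y\},&\{\bar x_2,y\},&\{\bar x_1,\bar x_2,\bar y\},\\[2pt]
\{x_3\},&\{x_4\},&\{\bar x_3,\bar y\},&\{\bar x_4,\bar y\},&\{\bar x_3,\bar x_4,y\}.
\end{array}
\]
When $y$ is false, the minimal unsatisfiable sets are
\[
\{\{x_1\},\{\bar x_1,y\}\},\qquad \{\{x_2\},\{\bar x_2,y\}\},\qquad \{\{x_3\},\{x_4\},\{\bar x_3,\bar x_4,y\}\}.
\]
They are disjoint, so at least three clauses fail. The case where $y$ is true is symmetric. An unsatisfiable subformula contains one such set for each value of $y$, and so has at least four clauses. Thus the formula is $3$-satisfiable, it is clearly expanding, and it has $\sat=7=\frac23\cdot10+\frac1{15}\cdot5$. Disjoint unions give larger examples. The ratio $\frac7{10}$ already appears in the work of K\"appeli and Scheder \cite{KS} on unweighted $3$-satisfiable formulas, and we claim no novelty for this formula.

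\begin{theorem}\label{thm:all}
For every $t\ge2$ there is $\rho_t>0$ such that $\sat(F)\ge r_tw(F)+\rho_t|V(F)|$ for every expanding $t$-satisfiable formula $F$.
\end{theorem}

For $t=2$ this is (\ref{eq:two}), and for $t=3$ it is Theorem \ref{thm:three}. For $t\ge4$ it follows from the two propositions below, whose proofs occupy Sections \ref{sec:minimax} and \ref{sec:all}.

\begin{proposition}\label{prop:minimax}
For every $t\ge2$ we have $r_t=1-s_t$. In particular, $r_t$ is algebraic.
\end{proposition}

\begin{proposition}\label{prop:all}
For every $t\ge4$ there is $\rho_t>0$ such that $\sat(F)\ge(1-s_t)w(F)+\rho_t|V(F)|$ for every expanding $t$-satisfiable formula $F$.
\end{proposition}

Lemma \ref{lem:aut} turns the theorems into bounds for formulas that need not be expanding. From now on $\rho_3=\frac1{15}$.

\begin{corollary}
Let $t\ge2$ and let $F$ be $t$-satisfiable. One can find in polynomial time an autarky on a set $U$ such that
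\[
\sat(F)\ge r_tw(F)+(1-r_t)w(F_U)+\rho_t|V(F\setminus F_U)|.
\]
\end{corollary}

\begin{corollary}
For every fixed $t\ge2$, {\sc $t$-S-MaxSat-AE} can be solved in time $2^{O(k)}$ times a polynomial in the input size, and has a proper kernel with fewer than $k/\rho_t$ variables.
\end{corollary}
\begin{proof}
Take $U$ from Lemma \ref{lem:aut}. If $F_U$ is nonempty, replace it by a unit clause of weight $w(F_U)$ on a new variable. The resulting formula $F'$ is expanding and $t$-satisfiable, with $w(F')=w(F)$ and $\sat(F')=\sat(F)$. Let $n'=|V(F')|$. If $n'\ge k/\rho_t$, the answer is {\sc yes} by Theorem \ref{thm:all}. Otherwise we can compute $\sat(F')$ by trying all $2^{n'}$ assignments. Comparing it with $r_tw(F)+k$ takes polynomial time, because $r_t$ is a fixed algebraic number. If the encoding of $F'$ has length at least $2^{n'}$, the whole computation is polynomial. If not, $(F',k)$ is the kernel.
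\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

We start from the distribution of Yannakakis \cite{Yan}. As in \cite{GJSY}, we average two procedures, one of which optimizes variables that occur in unit clauses while the other optimizes the remaining variables. The new ingredients are negative correlation inside small blocks and a variable-by-variable account of the gain.

Switch variables so that all unit clauses are positive. Let $X$ be the set of their variables and let $Y=V(F)\setminus X$. The letter $x$ denotes a variable of $X$, and $\ell$ a literal over $Y$. The \emph{score} of a copy is $1$ if it is satisfied and $-2$ otherwise. The total score of $\tau$ is $3\,\sat_\tau(F)-2w(F)$, so we need total score at least $|V(F)|/5$.

Shrink every copy to one of the following forms.
\[
\begin{array}{l|cccccc}
\mbox{name}&\mbox{unit}&\mbox{hard}&\mbox{mixed}&\mbox{binary}&\mbox{pair}&\mbox{triple}\\ \hline
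\mbox{form}&\{x\}&\{\bar x,\ell\}&\{x,\ell\}&\{\ell,\ell'\}&\{\bar x,\bar x',\ell\}&\{\bar x,\bar x',\bar x''\}\\
\mbox{base score}&0&0&1/2&1/4&1/3&1/9
\end{array}
\]
A copy with at least two literals over $Y$ becomes binary. A copy with exactly one becomes mixed or a pair, unless it is already hard. A copy with none becomes a unit or a triple, since $3$-satisfiability excludes $\{\bar x\}$ and $\{\bar x,\bar x'\}$. For each $y\in Y$ we keep the literal of $y$ in $C_y$, so no variable disappears. Hard clauses are clauses of the original formula, and therefore
\begin{equation}\label{eq:hard}
\{\bar x,y\}\mbox{ and }\{\bar x,\bar y\}\mbox{ are never both present.}
\end{equation}
The base score in the table is the expected score when variables are independent and are true with probability $\frac23$ in $X$ and $\frac12$ in $Y$.

\emph{Select} a maximal family of pair copies that are disjoint on $X$. Then select a maximal family of triple copies that are disjoint from each other and from the selected pairs. A variable of $X$ in no selected copy is \emph{free}. By maximality, a pair copy has at most one free variable and a triple copy has at most two.

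We define two random assignments. In $\alpha_1$, the two $X$-variables of each selected pair form a \emph{block}, which is uniform on $\{11,10,01\}$. The variables of each selected triple form a block in which exactly one variable, chosen uniformly, is false. Every other variable is a block by itself, true with probability $\frac23$ in $X$ and $\frac12$ in $Y$. The assignment $\alpha_2$ is the same, except that the variables of selected triples are also blocks by themselves. For the sake of the algorithm, we only assume that any six blocks are independent.

In both assignments, each $x$ is true with probability $\frac23$, and any $j\le3$ variables of $X$ are all true with probability at most $(\frac23)^j$. So the expected score of a copy is at least its base score. Define the \emph{value} of a copy as $\frac23$ of its expected score under $\alpha_1$ plus $\frac13$ of that under $\alpha_2$. A selected pair has value $\frac12$, and a selected triple has value $\frac23+\frac1{27}>\frac35$. Each copy can therefore pay the following \emph{credit} to its variables out of its value.
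\begin{itemize}\itemsep0pt
\item A mixed copy or a selected triple pays $\frac15$ to each variable.
\item A binary copy pays $\frac18$ to each variable.
\item A selected pair pays $\frac15$ to each $X$-variable and $\frac1{10}$ to its $Y$-variable.
\item Any other pair pays $\frac15$ to its $Y$-variable and $\frac2{15}$ to its free variable, if it has one.
\item Any other triple divides $\frac19$ equally among its free variables, if it has any.
\end{itemize}
A variable $v$ is \emph{poor} if its total credit is $\frac15-\delta_v$ with $\delta_v>0$. Poor variables of $X$ are free. For a poor $v\in X$, let $d_v$ be the number of copies in which $v$ occurs with another free variable. Let $\gamma_v$ be the expected increase in score when $v$ alone is reset optimally in $\alpha_1$. For a poor $v\in Y$, let $d_v$ be the number of binary copies in which $v$ occurs, and define $\gamma_v$ in the same way using $\alpha_2$.

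\begin{lemma}\label{lem:y}
Every poor $y\in Y$ satisfies $\frac13\gamma_y\ge(d_y+1)\delta_y$.
\end{lemma}
\begin{proof}
Let $A$ count the copies containing $y$ whose other literals are all false. Define $B$ likewise for $\bar y$, and put $h=A-B$. Resetting $y$ lowers the expected number of falsified copies from $\E(A+B)/2$ to $\E\min(A,B)$, so $\gamma_y=\frac32\E|h|$. As $y$ is poor, it occurs in at most one copy that is not hard, and that copy is binary or a selected pair.

Suppose $y$ occurs in a binary copy, together with $y'$. The two values of $\E[h\mid y']$ differ by one, so $\E|h|\ge\frac12$ by Jensen's inequality. Hence $\frac13\gamma_y\ge\frac14>2\delta_y=\frac3{20}$.

Otherwise $d_y=0$, and $h$ is a sum of integer-valued terms, one for each block in $X$. Each term takes its values with probabilities that are multiples of $\frac13$. So a nonconstant term takes no value with probability above $\frac23$. By Cauchy--Schwarz, a sum of two nonconstant terms takes no value with probability above $\frac49+\frac19$. For an integer-valued $Z$, the minimum of $\E|Z-c|$ over real $c$ is attained at an integer. Conditioning on one or two blocks therefore gives $\E|h|\ge\frac13$ if some term is nonconstant, and $\E|h|\ge\frac49$ if two are. Note also that a nonzero linear form on a block is nonconstant, and is nonzero with probability at least $\frac23$.

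If $y$ occurs in a selected pair, one term is $c_1x_1+c_2x_2\pm x_1x_2$ and the others are linear. Should all terms be constant, the linear ones vanish and $c_1=c_2=c_1+c_2\pm1$, so $|h|=1$. Thus $\E|h|\ge\frac13$ in any case, and $\frac13\gamma_y\ge\frac16>\delta_y=\frac1{10}$.

If $y$ occurs only in hard copies, then $h$ is a nonzero linear form by (\ref{eq:hard}). Thus $\E|h|\ge\frac49$, and $\frac13\gamma_y\ge\frac29>\delta_y=\frac15$.
\end{proof}

\begin{lemma}\label{lem:x}
Every poor $x\in X$ satisfies $\frac23\gamma_x\ge(d_x+1)\delta_x$.
\end{lemma}
\begin{proof}
The variable $x$ occurs in no mixed copy. Let $a\ge1$ be the weight of $\{x\}$, and let $Z$ count the copies containing $\bar x$ whose other literals are all false. Resetting $x$ lowers the expected number of falsified copies from $\E(a+2Z)/3$ to $\E\min(a,Z)$. Hence
\[
\gamma_x=\E\varphi(Z),\qquad\mbox{where }\ \varphi(z)=\max\{a-z,\,2(z-a)\}\ge|z-a|.
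\]
Write $d=d_x$. Let $x$ occur in $b$ pair copies, and be the only free variable in $e$ triple copies. Its credit is $\frac{2b}{15}+\frac d{18}+\frac e9<\frac15$, so $b\le1$.

Suppose $b=1$, so that $e=0$ and $d\le1$. Let the pair be $\{\bar x,\bar x',\ell\}$, and let $y$ be the variable of $\ell$. Changing $y$ changes $\E[Z\mid x',y]$ by $c\pm x'$, where the integer $c$ comes from hard copies. This is nonzero with probability at least $\frac13$, so $\gamma_x\ge\frac16$ by Jensen's inequality. This suffices, as $(d+1)\delta_x\le\frac1{15}$.

Now let $b=0$. Then $d+2e\le3$, and we need $\gamma_x\ge(d+1)(18-5d-10e)/60$. The right-hand side is always less than $\frac12$, and is at most $\frac15$ when $(d,e)$ is $(1,1)$ or $(3,0)$. If $x$ occurs in a hard copy with $y$, then by (\ref{eq:hard}) the two values of $\E[Z\mid y]$ differ by at least one, and $\gamma_x\ge\frac12$.

Otherwise $Z$ is a sum of $d+e\le3$ products, each of two variables of $X$ and each with mean at most $\frac49$. In particular, $Z$ depends on at most six blocks. There are three cases.
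\begin{description}\itemsep0pt
\item[$d+e\le1$:] Here $\gamma_x\ge\Prob(Z=0)\ge\frac59$.
\item[$(d,e)=(1,1)$ or $(3,0)$:] Take a product $x'x''$ with $x'$ free. Whenever $x''$ is true, changing $x'$ changes $Z$. So $\gamma_x\ge\Prob(Z\ne a)\ge\frac23\cdot\frac13>\frac15$.
\item[$(d,e)=(2,0)$:] Each product has one free and one non-free factor. Hence $\E Z=\frac89$ and $\Prob(Z=2)\ge\frac49\cdot\frac13$. If $a\ge2$, then $\gamma_x\ge a-\E Z>1$. If $a=1$, then $\gamma_x=1-\E Z+3\Prob(Z=2)\ge\frac59$.\qedhere
\end{description}
\end{proof}

We now build a set $I_1$ of poor variables of $X$. Repeatedly add a remaining poor variable $v\in X$ with the largest $\delta_v$, and discard the at most $d_v$ other poor variables of $X$ that share a clause with it. Then $\sum_{v\in I_1}(d_v+1)\delta_v$ is at least the sum of $\delta_v$ over all poor $v\in X$. Build $I_2\subseteq Y$ in the same way.

For $j=1,2$, obtain $\tau_j$ from $\alpha_j$ by resetting all variables of $I_j$ optimally. No two of them share a clause, so their gains add up. By Lemmas \ref{lem:y} and \ref{lem:x},
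\[
\tfrac23\E\,{\rm score}(\tau_1)+\tfrac13\E\,{\rm score}(\tau_2)\ \ge\ \mbox{total credit}+\sum_{v\ {\rm poor}}\delta_v\ \ge\ \tfrac15|V(F)|.
\]
Each block can be generated from a uniform element of $\mathbb Z_2\times\mathbb Z_3$. Random polynomials of degree at most five over fields of characteristic $2$ and $3$ give $6$-wise independent such elements on a sample space of polynomial size; see, e.g., \cite{AS}. Trying every sample point for $\tau_1$ and $\tau_2$ yields the required assignment. This proves Theorem \ref{thm:three}.

\section{Proof of Proposition \ref{prop:minimax}}\label{sec:minimax}

We grade literals by how cheaply they can be forced, an idea that goes back to Trevisan \cite{Tre} and Kr\'al \cite{Kral}. Kr\'al showed that for $t=4$ one product distribution cannot always satisfy every clause with probability $r_t$, which is why Definition \ref{def:s} allows mixtures. Write $s=s_t$ and fix an optimal $\nu$. The points $q$ in its support are called \emph{scenarios}.

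Let $F$ be $t$-satisfiable. For a literal $\ell$, let $\rk(\ell)$ be the least number of clauses of $F$ that together imply $\ell$, or $\infty$ if there is no such set. Then $\rk(\ell)+\rk(\bar\ell)\ge t+1$. Switch variables so that $\rk(x)\le\rk(\bar x)$ for every variable $x$. The \emph{level} of $x$ is $i=\min\{\rk(x),\lceil t/2\rceil\}$, and the \emph{depths} of its literals are
\begin{equation}\label{eq:depth}
\dep(\bar x)=i,\qquad\dep(x)=t+1-i.
\end{equation}
The depth $\dep(R)$ of a set of literals is the sum of their depths.

\begin{lemma}\label{lem:depth}
If $k\ge1$ clauses of $F$ imply a clause $R$, then $\dep(R)\ge t+1-k$.
\end{lemma}
\begin{proof}
Every literal has $\rk(\ell)\ge\dep(\bar\ell)$. For $\ell=x$ this is immediate. For $\ell=\bar x$, either $i=\rk(x)$ and we use $\rk(x)+\rk(\bar x)\ge t+1$, or $\rk(\bar x)\ge\rk(x)\ge\lceil t/2\rceil+1\ge t+1-i$. Also, if $\dep(\ell)<t/2$ then $\dep(\ell)=\rk(\bar\ell)$.

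The lemma is clear if $R$ is empty or has two literals of depth at least $t/2$. Otherwise choose $\ell\in R$ so that every other $\ell'\in R$ has depth less than $t/2$. For each such $\ell'$, add to the $k$ clauses $\dep(\ell')$ clauses that imply $\bar\ell'$. Together they imply $\ell$. Hence $k+\dep(R)-\dep(\ell)\ge\rk(\ell)\ge t+1-\dep(\ell)$.
\end{proof}

Define a random assignment as follows. Draw a scenario $q$ from $\nu$, and then set the variables independently so that each literal $\ell$ is false with probability $q_{\dep(\ell)}$. This is consistent because $q\in Q_t$. In scenario $q$, all literals of a set $R$ are false with probability
\[
f_R=\prod_{\ell\in R}q_{\dep(\ell)}.
\]
By Lemma \ref{lem:depth} with $k=1$, the depths in a clause $C\in F$ form a valid multiset, so $\E f_C\le s$. This proves $r_t\ge1-s$.

For the converse we use the standard construction of a sparse random instance without short cycles. By the minimax theorem, there is a distribution $\lambda$ on valid multisets with at most $t$ elements such that $\E_{M\sim\lambda}\,q^M\ge s$ for every $q\in Q_t$. Take $N$ variables of each level $1,\dots,\lceil t/2\rceil$, with depths given by (\ref{eq:depth}). Generate $m=KN$ independent clauses: draw $M$ from $\lambda$, and for each $j\in M$ choose a uniformly random literal of depth $j$.

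For a fixed assignment, the proportions $q_j$ of false literals of depth $j$ form a point of $Q_t$. So each clause is false with probability at least $s$. Given $\varepsilon>0$, take $K$ large. By Hoeffding's inequality and a union bound, with probability tending to one as $N\to\infty$, every assignment falsifies at least $(s-\varepsilon)m$ clauses.

In the incidence multigraph of clauses and variables, the expected number of cycles through at most $t$ clauses is bounded as $N\to\infty$. Here a variable repeated in a clause counts as a cycle. We can therefore destroy all these cycles by deleting $o(m)$ clauses. It remains to check that the resulting formula is $t$-satisfiable.

Suppose $G$ is a minimal unsatisfiable set of $k\le t$ of its clauses. The incidence graph of $G$ is a tree, and by minimality every variable $x$ of $G$ occurs with both signs. Removing $x$ splits the tree into branches, one for each occurrence. Some branch is unsatisfiable when $x$ is true, and some branch is unsatisfiable when $x$ is false. By minimality there are no others, so $x$ occurs exactly twice. Counting the edges of the tree shows that $G$ has $k-1$ variables. Hence
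\[
kt\le\sum_{C\in G}\dep(C)=(k-1)(t+1),
\]
that is, $k\ge t+1$, a contradiction. Thus $r_t\le1-s$, and Proposition \ref{prop:minimax} is proved.

\section{Proof of Proposition \ref{prop:all}}\label{sec:all}

We keep the notation of Section \ref{sec:minimax} and assume $t\ge4$. All constants depend only on $t$ and the fixed distribution $\nu$. We will split the variables into three classes and show that $\sat(F)-(1-s)w(F)$ is at least linear in the size of each class. We begin with two auxiliary lemmas.

\begin{lemma}\label{lem:s}
We have $\frac14<s<0.301$.
\end{lemma}
\begin{proof}
The upper bound follows from Proposition \ref{prop:minimax} and $r_t\ge r_4>0.699$ \cite{Kral}. Suppose $s\le\frac14$. We show that $q_j=\frac12$ in every scenario, for $j=\lfloor t/2\rfloor,\dots,1$ in turn. We have $\E\,q_jq_{t-j}\le\frac14$. Either $t-j=j$, or $q_{t-j}=1-q_{j+1}$ is already known to equal $\frac12$. In both cases $\E q_j\le\frac12$. Together with $\E(1-q_j)^2=\E q_{t+1-j}^2\le\frac14$, this forces $q_j=\frac12$. But then $\E q_t=\frac12>s$, although $\{t\}$ is valid.
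\end{proof}

The next lemma is a version, for biased distributions, of bounds of Kim and Williams \cite{KW} and Crowston et al.\ \cite{CFG} for the uniform distribution.

\begin{lemma}\label{lem:poly}
For all $d\ge0$ and $\eta>0$ there is $c>0$ with the following property. Let $P$ be a multilinear polynomial of degree at most $d$ with integer coefficients that depends on $r$ variables. Let its variables $z_j\in\{0,1\}$ be independent, with means $p_j\in[\eta,1-\eta]$. Then $\max P\ge\E P+cr$.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Take a maximal family $S_1,\dots,S_k$ of disjoint $d$-sets whose monomials have nonzero coefficients, and let $\sigma_1,\dots,\sigma_k$ be the signs of these coefficients. Multiplying the distribution by
\[
\prod_{l=1}^k\Bigl(1+\sigma_l\prod_{j\in S_l}(z_j-p_j)\Bigr)
\]
gives another probability distribution. In the expansion of this product, terms involving two or more of the $S_l$ are orthogonal to $P$. So the mean of $P$ rises by at least $k(\eta/2)^d$, and we are done if $kd\ge r/2$.

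Otherwise fix the variables in $S_1\cup\dots\cup S_k$ at random. The degree drops below $d$. Each of the at least $r/2$ other variables on which $P$ depends lies in a monomial whose new coefficient is a nonzero multilinear polynomial, of degree at most $d$, in the fixed variables. Such a polynomial is nonzero with probability at least $\eta^d$: condition on the variables outside one of its maximal monomials. Now apply the induction hypothesis and take expectations.
\end{proof}

Let $F$ be expanding and $t$-satisfiable. Shrink every copy with more than $t$ literals to exactly $t$ literals, keeping the literal of $v$ in $C_v$. No variable disappears, and the formula remains $t$-satisfiable. Indeed, among any $t$ clauses, the unchanged ones can be satisfied by fixing one variable for each, and then each shrunken one in turn still has an unfixed variable. From now on, $F$, levels and depths refer to the new formula.

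A clause $C$ is \emph{tight} if $\E f_C=s$, and \emph{exact} if $\dep(C)=t$. In a given scenario, a variable is \emph{frozen} if it is true with probability $0$ or $1$. After substituting the frozen values, the falsified weight is an integer polynomial $P_q$ of degree at most $t$ in the unfrozen variables. A variable is
\begin{itemize}\itemsep0pt
\item \emph{slack} if it occurs in a clause that is not tight;
\item \emph{active} if it is not slack and $P_q$ depends on it for some scenario $q$;
\item \emph{quiet} otherwise.
\end{itemize}

The main work concerns quiet variables. Fix a quiet $x$ of level $i$, and let $p=q_i$ be the probability that it is true. Let $\cU$ be the event $0<p<1$, and $\cW$ its complement. For every $j$ we have $\Prob(q_j=1)\le\E q_j^t\le s$, and so also $\Prob(q_j=0)\le s$. Hence $\Prob(\cU)\ge1-2s>0$. This makes the inequality $\Prob(p=1)\le\E p^t$ strict, so
\begin{equation}\label{eq:W}
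\Prob(\cW)<2s.
\end{equation}
Call a clause \emph{positive} if it contains $x$ and \emph{negative} if it contains $\bar x$. Let $\alpha$ and $\beta$ be the total weights of the positive and negative clauses. For such a clause $C$, let $C'=C\setminus\{x,\bar x\}$ and $g_C=f_{C'}$. Then $\dep(C')\ge i-1$ if $C$ is positive and $\dep(C')\ge t-i$ if $C$ is negative, with equality precisely when $C$ is exact.

\begin{lemma}\label{lem:frozen}
If $C$ is an exact positive or negative clause, then $g_C\in\{0,1\}$ on $\cU$.
\end{lemma}
\begin{proof}
Fix a scenario $q\in\cU$. Call a positive or negative clause $C$ \emph{live} if $f_C>0$ in $q$, and let $S(C)\ni x$ be its set of unfrozen variables. Put $e(C)=\dep(C)-t$. If $\ell$ is an unfrozen literal of a live clause $C$, then $\E f_{C\setminus\{\ell\}}>\E f_C=s$. So the depths in $C\setminus\{\ell\}$ do not form a valid multiset, that is,
\begin{equation}\label{eq:min}
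e(C)\le\dep(\ell)-1.
\end{equation}

Let $C$ be live with $S=S(C)$ maximal under inclusion, and suppose $|S|\ge2$. The monomial of $S$ has coefficient zero in $P_q$, because $x$ is quiet. So there is a live $D$ with $S(D)=S$ that contributes to this monomial with the opposite sign. Thus $C$ and $D$ have opposite literals on an odd number of variables of $S$. They have no opposite frozen literals, since both are live.

One literal of every variable has depth greater than $t/2$. If $C$ and $D$ were opposite on three variables, one of them would contain two such literals and a third unfrozen literal, contrary to (\ref{eq:min}). So they are opposite on exactly one variable, and they share a set $T$ of $|S|-1$ unfrozen literals. Their resolvent has depth at most $\dep(C)+\dep(D)-(t+1)-\dep(T)$. By Lemma \ref{lem:depth} with $k=2$, it has depth at least $t-1$. Hence
\[
e(C)+e(D)\ge\dep(T).
\]
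Applying (\ref{eq:min}) to both clauses, with a literal of least depth in $T$, gives $|T|=1$ and $e(C)\ge1$.

It follows that every live $C$ has $|S(C)|\le2$. Those with $|S(C)|=2$ are then maximal, and so are not exact. An exact clause is therefore either not live, with $g_C=0$, or has $S(C)=\{x\}$, with $g_C=1$.
\end{proof}

\begin{lemma}\label{lem:quiet}
There is a constant $\varepsilon>0$ such that, for every quiet $x$, some function $p^*$ from scenarios to $[0,1]$ satisfies
\begin{equation}\label{eq:goal}
\sum_{C\ni x}w(C)\,\E[(1-p^*)g_C]+\sum_{D\ni\bar x}w(D)\,\E[p^*g_D]\le(s-\varepsilon)(\alpha+\beta).
\end{equation}
\end{lemma}
\begin{proof}
We refer to the expectations in (\ref{eq:goal}) as the \emph{costs} of the clauses. Apart from Lemma \ref{lem:frozen}, the main tool is the inequality $\E q^M\le s$ for valid $M$. We will also use the fact that if $|C'|\ge2$, then the average of $q_{\dep(\ell)}$ over $\ell\in C'$ is at least $g_C^{1/2}$, by the AM--GM inequality.

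\medskip\noindent
{\bf Case 1: $i=(t+1)/2$.} Then $p=\frac12$ and every scenario lies in $\cU$. A positive or negative clause $C$ is tight, so $\E g_C=2s$, and $\dep(C')\ge(t-1)/2$. If $C$ is exact, then $\E g_C=\E g_C^t\le s$ by Lemma \ref{lem:frozen}. If not, then $4s^2\le\E g_C^2\le s$. Both contradict Lemma \ref{lem:s}, so this case does not occur.

\medskip\noindent
{\bf Case 2: $i=1$.} Take $p^*=\frac{10}{13}$. A positive clause costs at most $\frac3{13}<s$. Let $D$ be negative. If $D$ is not exact, then $\E g_D\le s$. If $D$ is exact and $|D'|\ge2$, then repeating any literal of $D'$ gives a valid multiset, so $\E g_D^{3/2}\le s$. Since $v-v^{3/2}\le\frac4{27}$ on $[0,1]$, Lemma \ref{lem:frozen} and (\ref{eq:W}) give $\E g_D\le\frac{35}{27}s$. In both cases $D$ costs at most $\frac{350}{351}s$.

The remaining negative clauses are exact with $|D'|=1$. Let $\beta_1$ be their total weight, and suppose $\beta_1>0$. They all have $g_D=y$, where $y=q_{t-1}$, and $y\in\{0,1\}$ on $\cU$. Since $\Prob(y=0)\le s$, we have $\Prob(\cU,\,y=1)\ge1-3s>0$. Together with $\E y^2\le s$, this gives $\E[y^2;\cW]\le4s-1$. Using $y-y^2\le\frac13y^2+\frac3{16}$ on $\cW$, we get
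\[
\E y\le s+\tfrac13(4s-1)+\tfrac38s=\tfrac{65}{24}s-\tfrac13.
\]
In a scenario of $\cU$ with $y=1$, making $x$ true falsifies weight at least $\beta_1$ among the clauses of $x$, while making it false falsifies at most $\alpha$. As $P_q$ does not depend on $x$, we have $\beta_1\le\alpha$. So each of these $\beta_1$ copies can be matched with its own positive copy. The two together cost at most
\[
\tfrac3{13}+\tfrac{10}{13}\bigl(\tfrac{65}{24}s-\tfrac13\bigr)=\tfrac{25}{12}s-\tfrac1{39}<2s,
\]
because $s<\frac4{13}$. This proves (\ref{eq:goal}).

\medskip\noindent
{\bf Case 3: $2\le i\le t/2$.} If $\alpha=0$, take $p^*=0$. Otherwise it suffices to find $p^*$ for which every negative clause costs at most $s$, and the positive clauses cost at most $s-\varepsilon_1$ on weighted average, for a constant $\varepsilon_1>0$. Then $(1-\varepsilon_1/2)p^*$ satisfies (\ref{eq:goal}).

Call a positive clause \emph{short} if it is exact and $|C'|=1$. For positive $C$ put
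\[
\hat g_C=\begin{cases}g_C&\mbox{if $C$ is not exact,}\\ g_C^{3/2}&\mbox{if $C$ is exact and }|C'|\ge2,\\ g_C^2&\mbox{if $C$ is short.}\end{cases}
\]
Let $a$ and $\hat a$ be the weighted averages of $g_C$ and $\hat g_C$ over the positive clauses. By Lemma \ref{lem:frozen}, $\hat a=a$ on $\cU$. Define
\[
\zeta=\tfrac9{25}\hat a+\begin{cases}2/5&\mbox{on }\cU,\\ 7/16&\mbox{on }\cW,\end{cases}\qquad\qquad p^*=\min(a,\zeta).
\]

\emph{Negative clauses.} Let $C$ be positive and $D$ negative. Then $\dep(C')+\dep(D')\ge t-1$, with equality only if both are exact. So if $D$ is not exact, it costs at most $\E[ag_D]\le s$.

Now let $D$ be exact. Repeating a literal of $C'$ when $C$ is exact, we get $\E[\hat g_Cg_D]\le s$ for every positive $C$. Also $\E g_D^2\le s$, since $\dep(D')\ge t/2$. On $\cU$ we have $g_D=g_D^2$, and on $\cW$ we use $\frac7{16}g_D\le\frac25g_D^2+\frac{245}{2048}$. Thus $D$ costs at most
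\[
\E[\zeta g_D]\le\tfrac9{25}s+\tfrac25s+\tfrac{245}{2048}\cdot2s<s.
\]

\emph{Positive clauses.} Their average cost is $\E K$, where $K=\max\{a(1-a),\,a(1-\zeta)\}$. Always $a(1-a)\le\frac14$. On $\cU$ we also have $a(1-\zeta)=a(\frac35-\frac9{25}a)\le\frac14$, so $K\le\frac14$ there.

Let $\sigma$ be the proportion of $\alpha$ that is carried by short clauses. These all have $g_C=y$, where now $y=q_{i-1}$. Put $u=1-y$ and
\[
L=\tfrac54y-\tfrac{125}{432}-y^2=-\tfrac{17}{432}+\tfrac34u-u^2\le0.102,\qquad L^+=\max(L,0).
\]
The tangent to $v^{3/2}$ at $v=\frac{25}{36}$ gives $v^{3/2}\ge\frac54v-\frac{125}{432}$. Hence $\hat a\ge\frac54a-\frac{125}{432}-\sigma L^+$. On $\cW$ it follows that
\begin{equation}\label{eq:K}
a(1-\zeta)\le a\bigl(\tfrac23+\tfrac9{25}\sigma L^+-\tfrac9{20}a\bigr)\le\tfrac59\bigl(\tfrac23+\tfrac9{25}\sigma L^+\bigr)^2\le\tfrac{20}{81}+0.275\,\sigma L^+.
\end{equation}
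If $\sigma=0$, then $\E K\le\frac14<s$ and we are done.

Let $\sigma>0$, so that $y\in\{0,1\}$ on $\cU$, and put $z=\max(0,\sigma-\frac12)$. We claim that
\begin{equation}\label{eq:claim}
K\le\tfrac14+\tfrac12z^2+(\tfrac14-z^2)u^2\qquad\mbox{on }\cW.
\end{equation}
By (\ref{eq:K}), it is enough to show that
\[
0.275\,\sigma L\le\tfrac1{324}+\tfrac12z^2+(\tfrac14-z^2)u^2\qquad\mbox{whenever }L>0.
\]
If $u\ge\frac12$, the left side is below $0.03$ and the right side exceeds $\frac1{16}$. If $u<\frac12$, the right side is at least $\frac1{324}+\frac14u^2+\frac14z^2$, and the left side is at most $0.1375L+0.02805z$. Completing squares gives
\[
0.1375L-\tfrac14u^2\le0.0015,\qquad 0.02805z-\tfrac14z^2\le0.0008.
\]
Since $0.0023<\frac1{324}$, this proves (\ref{eq:claim}).

On $\cU\cap\{y=0\}$ we have $K\le\frac14-z^2$. This is already known if $z=0$. If $z>0$, then $a\le1-\sigma<\frac12$, so $\zeta\ge a$ and $K=a(1-a)\le\sigma(1-\sigma)=\frac14-z^2$.

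Finally, $\Prob(y=1)\le s$ and $\E u^2=\E q_{t+2-i}^2\le s$. Combining the bounds on $\cW$, on $\cU\cap\{y=1\}$ and on $\cU\cap\{y=0\}$, we obtain
\[
\E K\le(\tfrac14+\tfrac12z^2)\Prob(\cW)+\tfrac14\Prob(y=1)+(\tfrac14-z^2)\E u^2\le s-\tfrac14\bigl(2s-\Prob(\cW)\bigr).
\]
By (\ref{eq:W}), the last term is a positive number depending only on $\nu$ and $i$. This completes Case 3.
\end{proof}

We can now finish the proof. Let $\Delta=\sat(F)-(1-s)w(F)$, and let $n_1$, $n_2$, $n_3$ be the numbers of slack, active and quiet variables.

There are only finitely many multisets of at most $t$ depths. So every clause that is not tight has $\E f_C\le s-\varepsilon_0$, for a constant $\varepsilon_0>0$. There are at least $n_1/t$ such clauses, and hence $\Delta\ge\varepsilon_0n_1/t$.

Next, apply Lemma \ref{lem:poly} to $-P_q$ in each scenario and average over $\nu$. There are finitely many scenarios, so $\eta$ may be taken constant, and each scenario has probability bounded below by a constant. Every active variable is counted in some scenario. Hence $\Delta\ge c'n_2$ for a constant $c'>0$.

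Lastly, in each scenario, make every quiet variable true with probability $(1-\theta)p+\theta p^*$, using its own $p$ and $p^*$. Let $m_3\ge n_3$ be the sum of $\alpha+\beta$ over the quiet variables. All their clauses are tight. So by Lemma \ref{lem:quiet}, the terms linear in $\theta$ lower the expected falsified weight by at least $\theta\varepsilon m_3$. The terms of higher order add at most $2^t\theta^2$ for each copy containing a quiet variable, and so at most $2^t\theta^2m_3$ in total. Taking $\theta=\varepsilon/2^{t+1}$ gives $\Delta\ge\varepsilon^2n_3/2^{t+2}$.

One of $n_1,n_2,n_3$ is at least $|V(F)|/3$, and Proposition \ref{prop:all} follows.

\section{Discussion}\label{sec:disc}

The best constant in Theorem \ref{thm:all} is now known for two values of $t$: it is $\frac{2-3r_2}{2}\approx0.0729$ for $t=2$ \cite{CGJY}, and $\frac1{15}\approx0.0667$ for $t=3$. For $t\ge4$ our constant depends on an optimal distribution in Definition \ref{def:s}, and we do not claim that it is close to the best one. Determining the optimal $\rho_t$ remains open, already for $t=4$.

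Our kernels have $O(k)$ variables, but we bound their total size only by $2^{O(k)}$. It is natural to ask whether {\sc $t$-S-MaxSat-AE} has a kernel of polynomial size for every $t$.

\begin{thebibliography}{99}\itemsep0pt

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 3rd ed., Wiley, 2008.

\bibitem{CFG} R. Crowston, M. Fellows, G. Gutin, M. Jones, F. Rosamond, S. Thomass\'e and A. Yeo, Simultaneously satisfying linear equations over $\mathbb F_2$: MaxLin2 and Max-$r$-Lin2 parameterized above average, arXiv:1104.1135.

\bibitem{CGJY} R. Crowston, G. Gutin, M. Jones and A. Yeo, A new lower bound on the maximum number of satisfied clauses in Max-SAT and its algorithmic applications, \emph{Algorithmica} 64 (2012); arXiv:1004.0526.

\bibitem{FKS} H. Fleischner, O. Kullmann and S. Szeider, Polynomial-time recognition of minimal unsatisfiable formulas with fixed clause-variable difference, \emph{Theoret. Comput. Sci.} 289 (2002).

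\bibitem{GJSY} G. Gutin, M. Jones, D. Scheder and A. Yeo, A new bound for 3-satisfiable MaxSat and its algorithmic application, \emph{Inform. and Comput.} 231 (2013); arXiv:1104.2818.

\bibitem{KS} C. K\"appeli and D. Scheder, Partial satisfaction of $k$-satisfiable formulas, \emph{Electron. Notes Discrete Math.} 29 (2007).

\bibitem{KW} E. J. Kim and R. Williams, Improved parameterized algorithms for above average constraint satisfaction, \emph{Proc. IPEC 2011}.

\bibitem{Kral} D. Kr\'al, Locally satisfiable formulas, \emph{Proc. SODA 2004}; ECCC TR03-050.

\bibitem{LS1} K. J. Lieberherr and E. Specker, Complexity of partial satisfaction, \emph{J. ACM} 28 (1981).

\bibitem{LS2} K. J. Lieberherr and E. Specker, Complexity of partial satisfaction II, technical report, 1982; \emph{Elem. Math.} 67 (2012).

\bibitem{MR} M. Mahajan and V. Raman, Parameterizing above guaranteed values: MaxSat and MaxCut, \emph{J. Algorithms} 31 (1999).

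\bibitem{Tre} L. Trevisan, On local versus global satisfiability, \emph{SIAM J. Discrete Math.} 17 (2004).

\bibitem{Yan} M. Yannakakis, On the approximation of maximum satisfiability, \emph{J. Algorithms} 17 (1994).

\end{thebibliography}

\end{document}
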